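\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\de{\delta}
\def\De{\Delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cD{\mathcal D}
\def\bx{\mathsf B}
\def\pp{\mathsf p}
\def\one{\mathbf 1}
\def\ti{\tilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp $L^q$ bounds for families of affine subspaces]{Sharp $L^q$ bounds for families of affine subspaces and Sobolev distortion of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $1\le k<n$, all $t$ and all $q\ge1$, we determine the best power of $\delta$ in the $L^q$ estimate for the sum of the characteristic functions of the $\delta$-neighbourhoods of a $t$-dimensional family of affine $k$-planes in $\R^n$. This answers a question of Gan. As a consequence, for $p>n$ we find the largest possible Hausdorff dimension of the set of $k$-planes whose image under a $W^{1,p}$ mapping has dimension at least $\alpha$. We do this both for affine planes and for linear subspaces.
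\end{abstract}

\maketitle

\section{Introduction}

Kakeya-type problems share the expectation that thin neighbourhoods of many planes overlap heavily only for an obvious reason, for instance because the planes have a common point or lie in a common subspace. The overlap is measured by an $L^q$ norm, and the model result is C\'ordoba's $L^2$ bound \cite{Co} for tubes of distinct directions in the plane. Here we assume nothing about directions, only that the family is at most $t$-dimensional at every scale.

Let $A(n,k)$ be the space of affine $k$-planes in $\R^n$, and put $m=n-k$. A finite set $\cP\subset A(n,k)$ is a \emph{$(\de,t)$-family} if every ball of radius $r\ge\de$ in $A(n,k)$ contains at most $(r/\de)^t$ of its members. The problem is to find the least $\kappa$ such that, for every $\ep>0$ and all $(\de,t)$-families with $0<\de<1$,
\begin{equation}\label{e:problem}
\int_{B(0,1)}\Big(\sum_{P\in\cP}\chi_{P_\de}\Big)^q\le C_\ep\,\de^{-\kappa-\ep}\,\de^{m}\,\#\cP ,
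\end{equation}
where $P_\de$ is the $\de$-neighbourhood of $P$.

For $q$ close to $1$ this is tied to the least possible dimension of the union of a $t$-dimensional family of planes. That dimension was found by Oberlin \cite{Ob} for hyperplanes, by H\'era, Keleti and M\'ath\'e \cite{HKM} for $t\le1$, by Zahl \cite{Za} for lines, and by Gan \cite{Ga} in general. Let $t=(k+1)d+\beta$ with $d$ an integer and $0\le\beta\le1$. Zahl proved \eqref{e:problem} for $k=1$ and $q=1+1/(d+\beta)$ with the sharp value $\kappa=(q-1)d$. Gan proved it for every $k$ with the sharp value $\kappa=(q-1)kd$, for $q$ in an explicit interval starting at $1$. He then asked for the sharp power for all $q\ge1$; see the remark following the Kakeya-type estimate in \cite[Section 1.3]{Ga}.

We answer this question. For $j=0,\dots,k$ and $0\le t\le(k+1)m$ let
\begin{equation}\label{e:Phi}
\Phi_j(t)=\min_{d=0,\dots,m}\Big\{d+\big(t-(k-j)m-(j+1)d\big)_+\Big\}.
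\end{equation}
Equivalently, if $(t-(k-j)m)_+=(j+1)d+\beta$ with $d$ an integer and $0\le\beta<j+1$, then $\Phi_j(t)=d+\min(\beta,1)$.

\begin{theorem}\label{t:kappa}
Let $1\le k<n$, $0\le t\le(k+1)m$ and $1\le q<\infty$. The least $\kappa$ for which \eqref{e:problem} holds is
\[
\kappa=\max_{0\le j\le k}\big\{(q-1)(t-\Phi_j(t))-(k-j)\big\}.
\]
\end{theorem}

The $j$th term comes from a family in which every plane contains a $j$-dimensional piece of one fixed set of dimension $j+\Phi_j(t)$. The estimates of Zahl and Gan correspond to $j=k$, but the other terms are needed as well. For $n=4$, $k=2$ and $t=9/4$, the maximum is given by $j=2$ for $q\le7/3$, by $j=1$ for $7/3\le q\le5$, and by $j=0$ for $q\ge5$. The theorem also shows that Gan's bound holds for all $q\le1+1/(d+\beta)$, and that Zahl's bound persists beyond this exponent when $n-1<t\le 2n-3$.

In codimension one there are finer results of a related kind: the planar incidence bounds of Fu and Ren \cite{FR}, the planar Furstenberg set theorem of Ren and Wang \cite{RW}, and the hyperplane Furstenberg estimates of Cs\"ornyei and Stull \cite{CS} and of Nie \cite{Nie}. In arbitrary codimension, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} proved sharp dual Furstenberg estimates under a local non-concentration hypothesis on the directions, which $(\de,t)$-families need not satisfy. We use none of these results.

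Having all exponents $q$ available lets us settle a problem about Sobolev mappings. Let $p>n$ and let $f\in W^{1,p}_{\rm loc}(\R^n,\R^N)$ be continuous. Kaufman \cite{Ka} showed that the image of a $k$-plane has Hausdorff dimension at most $pk/(p-n+k)$. How many planes can have an image of dimension at least a given $\alpha>k$? Among the translates of a fixed plane the sharp answer is a set of dimension $m-p(1-k/\alpha)$, by Balogh, Monti and Tyson \cite{BMoT}. Balogh, Mattila and Tyson \cite{BMaT} took up the question for the Grassmannian $G(n,k)$ of linear subspaces and proved an upper estimate; see \cite{Ty} for a survey of the area. To our knowledge the sharp value has not been determined for $G(n,k)$ with $k\ge2$, or for $A(n,k)$.

\begin{theorem}\label{t:sobolev}
Let $1\le k<n<p$ and $k<\alpha\le pk/(p-n+k)$. For $j=1,\dots,k$ put
\[
e_j=\frac{pj}{\alpha}-(p-n)-j .
\]
Every continuous $f\in W^{1,p}_{\rm loc}(\R^n,\R^N)$ satisfies
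\begin{align}
\dim\{P\in A(n,k):\dim f(P)\ge\alpha\}&\le\max_{j:\,e_j\ge0}\big\{(k-j)m+j\lfloor e_j\rfloor+e_j\big\},\label{e:aff}\\
\dim\{V\in G(n,k):\dim f(V)\ge\alpha\}&\le\max_{j:\,e_j\ge0}\big\{(k-j)m+(j-1)\lfloor e_j\rfloor+e_j\big\}.\label{e:lin}
\end{align}
If $N\ge\alpha$, then each of the two bounds is attained by some $f$.
\end{theorem}

Note that $e_1<\dots<e_k=m-p(1-k/\alpha)$ and $0\le e_k<m$. By analogy with parallel planes one might expect the exceptional set to have codimension $p(1-k/\alpha)$ in $G(n,k)$. By \eqref{e:lin} this is correct for $k=1$, while for $k\ge2$ the codimension is always strictly larger. For $n=2$, \eqref{e:aff} says that the exceptional lines of all directions together obey the same bound as those of a single direction. Our statements concern dimension only: we do not decide whether the Hausdorff measure vanishes in the critical dimension, nor whether the $\ep$ in \eqref{e:problem} can be removed.

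The proof of Theorem \ref{t:kappa} treats a $k$-plane as $m$ hyperplane equations and handles them one at a time, by $L^2$ methods. Adding one coordinate at a time is an idea used by Gan \cite{Ga2} over prime fields. To make it work in $\R^n$ we give each equation its own scale, and record the configuration in a Lipschitz function of all the scales, in the spirit of the branching functions of \cite{CPZ}. The scales are then combined by a version of the broad--narrow argument of \cite{BG,Za,Ga}.

In Section \ref{s:general} we state the estimate for measures and deduce Theorems \ref{t:kappa} and \ref{t:sobolev}. Section \ref{s:proof} proves that estimate assuming Lemma \ref{l:key}. Section \ref{s:geom} reduces Lemma \ref{l:key} to a statement about hyperplanes, and Section \ref{s:L2} proves the latter.

\begin{notation}
We write $\dim$ for Hausdorff dimension, $x_+=\max(x,0)$, and $\pi_V$ for the orthogonal projection onto $V$. The distance of $V+x$ and $V'+x'$, where $x\perp V$ and $x'\perp V'$, is $\|\pi_V-\pi_{V'}\|+|x-x'|$. The family of closed dyadic cubes of side $\de$ in $\R^n$ is $\cD_\de$. Constants implicit in $\lesssim$ never depend on $\de$.

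Points of $\R^n$ are written $(\xi,y)\in\R^k\times\R^m$. If $P$ is the graph of $\ell=(\ell_1,\dots,\ell_m)$, where $\ell_i(\xi)=b_i+a_i\cdot\xi$, then $(a,b)\in\R^{(k+1)m}$ is the \emph{code} of $P$. After a permutation of the coordinates, every plane has a code with all entries of $a$ in $[-1,1]$. On bounded sets of codes, the distance of two planes is comparable to that of their codes.
\end{notation}

\section{The general estimate and its consequences}\label{s:general}

Both theorems follow from the next one.

\begin{theorem}\label{t:main}
Let $1\le k<n$, $0\le t\le(k+1)m$, $1\le q<\infty$, $R\ge1$ and $\ep>0$, and put
\[
\Gamma=\min_{0\le j\le k}\{(q-1)\Phi_j(t)-j\}.
\]
Let $\de\le1$ be dyadic, and let $\mu$ be a finite Borel measure on $A(n,k)$ giving mass at most $r^t$ to every ball of radius $r\ge\de$. Then
\begin{equation}\label{e:main}
\sum_{Q\in\cD_\de,\ Q\subset[-R,R]^n}\mu\big(\{P:\dist(P,Q)\le\de\}\big)^q\le C\,\de^{\Gamma-\ep}\mu(A(n,k)),
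\end{equation}
where $C=C(n,k,t,q,R,\ep)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:kappa}]
Let $\kappa$ be the maximum in the statement, so that $\kappa=(q-1)t-k-\Gamma$. Apply Theorem \ref{t:main}, at a dyadic scale in $[\de,2\de)$, to $\de^t$ times the counting measure on $\cP$. The left side of \eqref{e:problem} is then $\lesssim\de^{n-qt}\de^{\Gamma-\ep}\de^t\#\cP=\de^{-\kappa-\ep}\de^m\#\cP$.

For sharpness, fix $j$ and a small $c>0$. Write $\xi=(\xi',\xi'')$ and $a_i=(a_i',a_i'')$ according to $\R^k=\R^j\times\R^{k-j}$. For $0\le\tau\le1$ let $C_\tau\subset[0,c]$ be a compact Ahlfors $\tau$-regular set, with $C_0=\{0\}$. List the entries of the code in the order
\[
a_1'',\dots,a_m'',\quad b_1,a_1',\quad b_2,a_2',\quad\dots,\quad b_m,a_m'.
\]
Let $E$ be the set of planes whose first $\lfloor t\rfloor$ entries lie in $C_1$, whose next entry lies in $C_{t-\lfloor t\rfloor}$, and whose remaining entries vanish. Then $E$ is Ahlfors $t$-regular. Hence, for a large constant $K$, a maximal $K\de$-separated set $\cP\subset E$ is a $(\de,t)$-family with $\#\cP\gtrsim\de^{-t}$.

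Let $(t-(k-j)m)_+=(j+1)d+\beta$ as above, and put $I=[0,(k+1)c]$. The part of any $P\in E$ lying over $[0,c]^j\times\{0\}$ is contained in
\[
X=[0,c]^j\times\{0\}\times I^d\times Y\times\{0\}\subset B(0,1/2),
\]
where $Y=C_\beta$ if $\beta\le1$ and $Y=I$ otherwise. (If $d=m$, the last two factors are absent.) Thus $|P_\de\cap X_\de|\gtrsim\de^{n-j}$ and $|X_\de|\lesssim\de^{n-j-\Phi_j(t)}$. By H\"older's inequality the left side of \eqref{e:problem} is
\[
\gtrsim(\de^{n-j}\#\cP)^q|X_\de|^{1-q}\gtrsim\de^{-(q-1)(t-\Phi_j(t))+(k-j)}\,\de^m\#\cP.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{t:sobolev}]
The right side of \eqref{e:aff} is less than $(k+1)m$. Take any $t\le(k+1)m$ exceeding it. The second description of $\Phi_j$ gives $\Phi_j(t)>e_j$ for $1\le j\le k$. Since also $p>n$, there is $s\in(0,\alpha)$ such that
\begin{equation}\label{e:gap}
p-n+j+\Phi_j(t)-pj/s>0\qquad(0\le j\le k).
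\end{equation}
Fix an integer $R\ge1$. Below, $Q$ ranges over the cubes of $\cD_\de$ contained in $[-R,R]^n$. Put
\[
T_\de(P)=\sum_{Q\cap P\ne\emptyset}(\diam f(Q))^s,\qquad T=\sum_{\de\le1\text{ dyadic}}T_\de .
\]
The function $T$ is Borel, and $T(P)<\infty$ implies $\dim f(P\cap[-R,R]^n)\le s$. As $R$ is arbitrary, it suffices to prove $\dim\{T=\infty\}\le t$.

Otherwise Frostman's lemma \cite[Chapter 8]{Ma} gives a nonzero finite measure $\mu$ on $\{T=\infty\}$ with $\mu(B(P,r))\le r^t$ for all $P$ and $r$. Morrey's inequality $\diam f(Q)\lesssim\de^{1-n/p}\|Df\|_{L^p(Q)}$ yields $\sum_Q(\diam f(Q))^p\lesssim\de^{p-n}$. By H\"older's inequality and Theorem \ref{t:main} with $q=p/(p-s)$,
\[
\int T_\de\,d\mu\lesssim\de^{(p-n)s/p}\Big(\sum_Q\mu(\{P:P\cap Q\neq\emptyset\})^q\Big)^{1/q}\lesssim\de^{(p-n)s/p+(\Gamma-\ep)/q}.
\]
The number $(p-n)s/p+\Gamma/q$ is $s/p$ times the minimum of the left sides of \eqref{e:gap}, so it is positive. For small $\ep$ we get $\int T\,d\mu<\infty$, a contradiction. This proves \eqref{e:aff}.

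For \eqref{e:lin}, cover $\R^n\setminus\{0\}$ by the $2n$ open coordinate half-spaces. It is enough to consider $\{x_n>0\}$. The diffeomorphism $(x',x_n)\mapsto(x'/x_n,x_n)$ of this half-space preserves $W^{1,p}_{\rm loc}$. It maps the part of $V$ in the half-space onto $V'\times(0,\infty)$, where $V'=\{x':(x',1)\in V\}$. On the set of those $V$ that meet the half-space, $V\mapsto V'$ is a locally bi-Lipschitz bijection onto $A(n-1,k-1)$.

Repeat the argument above for the sets $V'\times(0,\infty)$, using the small dyadic cubes in a compact part of the half-space. The sum $\sum_Q\mu(\cdots)^q$ is now $\lesssim\de^{-1}$ times the corresponding sum in $\R^{n-1}$. So $\Gamma$ is replaced by
\[
\min_{1\le j\le k}\{(q-1)\Phi'_{j-1}(t)-j\},
\]
where $\Phi'$ denotes \eqref{e:Phi} for the pair $(n-1,k-1)$, which has the same $m$. (If $k=1$, then $V'$ is a point, $\Phi'_0(t)=t$, and the required estimate in $\R^{n-1}$ is trivial.) If $t\le km$ exceeds the right side of \eqref{e:lin}, then $\Phi'_{j-1}(t)>e_j$ for $1\le j\le k$, and we conclude as before.
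\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{t:sobolev}]
We use a random series, following \cite{Ka,BMoT}. Fix $j$ with $e_j\ge0$ and put $d=\lfloor e_j\rfloor\le m-1$. Let $C\subset[0,1]$ be compact and Ahlfors regular of dimension $e_j-d$. Let $E$ consist of the planes with codes in $[0,1]^{(k+1)m}$ such that
\[
a'_{d+1}\in C\times\{0\},\qquad a'_i=0\ \ (i>d+1),\qquad b_i=0\ \ (i>d).
\]
Let $E_0\subset E$ be defined by the further condition $b=0$. These sets are Ahlfors regular, and their dimensions are the $j$th terms in \eqref{e:aff} and \eqref{e:lin}. Let $W_P$ be the part of $P$ over $[1,2]^j\times\{0\}$. The set $X=\bigcup_{P\in E}W_P$ meets $\lesssim\de^{-j-e_j}$ cubes of $\cD_\de$.

Put $\gamma=j/\alpha\in(0,1)$, so that $p(1-\gamma)=n-j-e_j$. For a cube $Q$ of side $\de$ choose a smooth $\varphi_Q:\R^n\to[0,1]$ equal to $1$ on $Q$, supported in $2Q$, and with $|\nabla\varphi_Q|\lesssim1/\de$. Let the vectors $g_Q$ be independent and uniformly distributed in the unit ball of $\R^N$, and define
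\[
f=\sum_{i\ge1}i^{-2}2^{-\gamma i}\sum_{Q\in\cD_{2^{-i}},\ Q\cap X\ne\emptyset}g_Q\varphi_Q .
\]
The series converges uniformly, and the gradient of its $i$th term has $L^p$ norm $\lesssim i^{-2}$. So $f$ is always continuous and in $W^{1,p}$.

Given distinct $x,x'\in X$, choose $Q\ni x$ of side $2^{-i}$ comparable to $|x-x'|$ with $x'\notin2Q$. Then $f(x)-f(x')$ is the sum of $i^{-2}2^{-\gamma i}g_Q$ and an independent vector. For $0<s<\alpha\le N$ it follows that
\[
\mathbb E|f(x)-f(x')|^{-s}\lesssim|x-x'|^{-\gamma s}\big(1+\big|\log|x-x'|\big|\big)^{2s}.
\]
Since $\gamma s<j$, the image under $f$ of $j$-dimensional measure on $W_P$ almost surely has finite $s$-energy. Hence, for each $P\in E$, almost surely $\dim f(P)\ge\alpha$. By Fubini's theorem, some $f$ has this property for almost every $P$ with respect to the regular measure on $E$, and likewise for $E_0$. A set of full measure has full dimension, so it remains to choose the $j$ that gives the maximum.
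\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

We begin with routine reductions. Discard the planes at distance more than $1$ from $[-R,R]^n$. After splitting $\mu$ into boundedly many parts and permuting coordinates, all codes are bounded. Move the mass of each dyadic $\de$-cube of codes to its corner, and write $P\sim Q$ if $\dist(P,Q)\le C\de$, for a suitable constant $C$. Each $P$ is related to $\lesssim\de^{-k}$ cubes.

The atoms of mass below $\de^{(k+2)m}$ have total mass $\lesssim\de^m$. They therefore contribute $\lesssim\de^{(q-1)m-k}\mu(A(n,k))$, which is acceptable because $\Phi_k(t)\le m$. Sort the other atoms dyadically by mass, and then sort the cubes dyadically by the number of related planes. There are $O(\log(2/\de))$ classes each time, so it suffices to prove that
\begin{equation}\label{e:discrete}
(wM)^q\#\cQ\le\de^{\Gamma-\ep}w\,\#\cP
\end{equation}
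for every $\ep>0$ and all small $\de$, in the following situation:
\begin{itemize}
\item $\de^{(k+2)m}\le w\lesssim1$, and $\cP$ is a nonempty set of planes with bounded codes in $\de\mathbb Z^{(k+1)m}$;
\item each cube of side $r\ge\de$ contains $\lesssim r^t/w$ of these codes;
\item each $Q\in\cQ$ is related to between $M$ and $2M$ planes of $\cP$, where $M\ge1$.
\end{itemize}

Suppose that \eqref{e:discrete} fails for some $\ep_0>0$ along a sequence $\de\to0$. Let $\Omega=\Omega_\de$ be the set of related pairs $(P,Q)\in\cP\times\cQ$, with the uniform probability $\Pr$. Note that $M\#\cQ\le\#\Omega\le\de^{-C}$. Passing to a subsequence,
\[
w=\de^{\omega+o(1)},\quad M=\de^{-u+o(1)},\quad\#\cP=\de^{-u'+o(1)},\quad\#\Omega=\de^{-u'-s+o(1)}
\]
for some real numbers $\omega,u,u',s$. The failure of \eqref{e:discrete} gives
\begin{equation}\label{e:fail}
(q-1)(u-\omega)+s\ge-\Gamma+\ep_0 .
\end{equation}

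We now attach an entropy function to this sequence. A \emph{variable} $X$ is a sequence of functions on the spaces $\Omega_\de$. In the next lemma only the induced partitions matter, so we may speak of the set of all variables. Let $\pp(X)$ be the function on $\Omega_\de$ whose value at a point is the probability that $X$ takes the same value as at that point. Put $\pp(X|Y)=\pp(X,Y)/\pp(Y)$.

\begin{lemma}\label{l:h}
One can assign a number $h(X)\ge0$ to every variable so that, for every finite set $\mathcal F$ of variables and every $\ep>0$, the probability of the event
\begin{equation}\label{e:typical}
\big\{\de^{h(X)+\ep}\le\pp(X)\le\de^{h(X)-\ep}\text{ for all }X\in\mathcal F\big\}
\end{equation}
does not tend to $0$. Moreover, with $h(X|Y)=h(X,Y)-h(Y)$:
\begin{enumerate}[(a)]
\item if $X$ takes at most $\de^{-v-o(1)}$ values for each value of $Y$, then $h(X|Y)\le v$;
\item $0\le h(X|Y,Z)\le h(X|Y)$.
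\end{enumerate}
\end{lemma}

\begin{proof}
The vector $(\log\pp(X)/\log\de)_X$ is a random point of a product of copies of $[0,C]$, which is compact. If every point of the product had a neighbourhood whose probability tends to $0$, a finite subcover would give a contradiction. Let $h$ be a point without such a neighbourhood. This proves the first assertion.

In (a) we have $\mathbb E[1/\pp(X|Y)]\le\de^{-v-o(1)}$. If $h(X|Y)>v$, Markov's inequality shows that an event \eqref{e:typical} has probability tending to $0$, which is impossible. Part (b) follows in the same way from $\pp(X|Y,Z)\le1$ and $\mathbb E[\pp(X|Y)/\pp(X|Y,Z)]\le1$.
\end{proof}

We call the events \eqref{e:typical} \emph{typical}. A typical event can always be shrunk to one that controls finitely many further variables. Define
\[
I(X:Y|Z)=h(X|Z)-h(X|Y,Z),
\]
and omit $Z$ if it is constant. This quantity is symmetric in $X$ and $Y$, is nonnegative, and obeys the chain rule. Write $X\preceq Y$ if $X$ takes boundedly many values for each value of $Y$, and $X\simeq Y$ if also $Y\preceq X$. By the lemma, $X\preceq Y$ implies
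\[
h(X|Z)\le h(Y|Z),\qquad h(W|Y)\le h(W|X),\qquad I(X:W|Z)\le I(Y:W|Z).
\]
We use these rules without further comment.

For a vector $z$ and $\tau\ge0$, let $[z]_\tau$ be the corner of the half-open dyadic cube containing $z$ whose side lies in $[\de^\tau,2\de^\tau)$. If $z$ is a bounded $\R^d$-valued variable, then $\tau\mapsto h([z]_\tau|W)$ is nondecreasing and $d$-Lipschitz, and it vanishes at $0$. Since the dyadic grids are nested, a fine finite set of values of $\tau$ gives, for any $\De,\ep>0$, a typical event on which
\begin{equation}\label{e:uniform}
\pp([z]_\tau|W)\le\de^{h([z]_\tau|W)-\ep}\qquad\text{for all }\tau\in[0,\De].
\end{equation}

Regard $P$, its code $(a,b)$, and $Q$ as variables, and let $\xi$ consist of the first $k$ coordinates of the centre of $Q$. For $r,\la\ge0$ and $\rho\in[0,\infty)^m$ put
\[
P^r=[(a,b)]_r,\qquad\xi^\la=[\xi]_\la,\qquad a^\rho=([a_i]_{\rho_i})_{i\le m},
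\]
\[
\bx(\rho,\la)=\Big(\xi^\la,\ a^\rho,\ \big([\ell_i(\xi^\la)]_{\rho_i+\la}\big)_{i\le m}\Big).
\]
Thus $\bx(\rho,\la)$ specifies a box containing the piece of $P$ of size $\de^\la$ near $Q$. Its thickness in the direction $y_i$ is $\de^{\rho_i+\la}$. Finally, let
\[
S(\la)=h(\xi^\la|P),\qquad J(\rho,\la)=I(\bx(\rho,\la):P)=h(\bx(\rho,\la))-S(\la).
\]
The derivative $\sigma=S'$ exists almost everywhere and lies in $[0,k]$. We write $\one=(1,\dots,1)\in\R^m$.

\begin{lemma}\label{l:box}
\begin{enumerate}[(a)]
\item If $\la'\le\la$ and $\rho_i'+\la'\le\rho_i+\la$ for all $i$, then $\bx(\rho',\la')\preceq(\bx(\rho,\la),a^{\rho'})$. Consequently
\[
J(\rho',\la')\le J(\rho,\la)+h(a^{\rho'}|\bx(\rho,\la)).
\]
\item $J$ is Lipschitz, and nondecreasing in $\la$.
\item $J(0,1)=I(Q:P)$ and $J(r\one,0)=h(P^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $\ell_i(\xi^{\la'})=\ell_i(\xi^\la)+a_i\cdot(\xi^{\la'}-\xi^\la)$. In (a), the given data determine its right side up to $O(\de^{\rho_i+\la}+\de^{\rho'_i+\la'})$, which proves the claim.

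Now let $\rho\le\rho'$ coordinatewise and $\la\le\la'$. By (a), $\bx(\rho,\la)\preceq\bx(\rho',\la')$. By the same identity, $\bx(\rho',\la')$ takes $\lesssim\de^{-C(|\rho'-\rho|+\la'-\la)}$ values for each value of $\bx(\rho,\la)$. This gives (b). Part (c) holds because $\bx(0,1)\simeq Q$ and $\bx(r\one,0)\simeq P^r$.
\end{proof}

Let $\Phi:[0,k]\to[0,m]$ be the function that equals $\Phi_j(t)$ at each integer $j$ and is affine between consecutive integers. The following dichotomy is the heart of the proof. It is established in Sections \ref{s:geom} and \ref{s:L2}.

\begin{lemma}\label{l:key}
Fix $\rho^0\in[0,\infty)^m$ and $\la_0>0$, and put $D(\rho)=h(a^\rho|\bx(\rho^0,\la_0))$. Suppose that the Lipschitz function $D$ is differentiable at $\rho\in(0,\infty)^m$, with partial derivatives $\alpha_1,\dots,\alpha_m$. Let $0<\la<\la_0$ satisfy $\rho_i+\la<\rho_i^0+\la_0$ for all $i$, and suppose that $S$ and $J(\rho,\cdot)$ are differentiable at $\la$. Then
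\[
\max\Big\{\partial_\la J(\rho,\la),\ t-\sum_{i=1}^m\alpha_i\Big\}\ge\Phi(\sigma(\la)).
\]
\end{lemma}

We first use it to bound $I(Q:P)$.

\begin{prop}\label{p:info}
We have
\[
I(Q:P)\ge\int_0^1\Phi(\sigma(\la))\,d\la+\min_{0\le r\le1}\big(h(P^r)-tr\big).
\]
\end{prop}

\begin{proof}
The function
\[
F(\la)=\min_{0\le r\le1-\la}\big(J(r\one,\la)-tr\big)
\]
is Lipschitz on $[0,1]$. By Lemma \ref{l:box}(c), the claim is that $F(1)-F(0)\ge\int_0^1\Phi(\sigma)$. Let $\la_0\in(0,1)$ be a Lebesgue point of $\sigma$ at which $F$ is differentiable, and fix $\phi<\Phi(\sigma(\la_0))$. It suffices to show that $F'(\la_0)\ge\phi$.

Let $r_0$ attain the minimum defining $F(\la_0)$, and let $D$ be as in Lemma \ref{l:key} with $\rho^0=r_0\one$. Then $D(r_0\one)=0$. Fix $0<\eta<\la_0$ and $\gamma>0$. By the theorems of Rademacher and Fubini, there is $v\in(0,\gamma)^m$ such that $D$ is differentiable at
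\[
\rho(\tau)=(r_0+\tau)\one+v
\]
for almost every $\tau\in(0,\eta)$. Let $T$ be the set of those $\tau\in(0,\eta)$ for which $D$ is differentiable at $\rho(\tau)$ and $\sum_i\partial_iD(\rho(\tau))>t-\phi$.

If $T$ is null, put $\tau=\eta$. Otherwise choose $\tau\in T$ within $\gamma$ of the essential infimum of $T$. In both cases, integrating along the line gives $D((r_0+\tau)\one)\le(t-\phi)\tau+O(\gamma)$. By Lemma \ref{l:box}(a),
\begin{equation}\label{e:narrow}
J((r_0+\tau)\one,\la_0-\tau)\le J(r_0\one,\la_0)+(t-\phi)\tau+O(\gamma).
\end{equation}

Suppose that $\tau<\eta$. Lemma \ref{l:key} applies at $(\rho(\tau),\la)$ for almost every $\la\in(\la_0-\eta,\la_0-\tau-\gamma)$. Since $\tau\in T$, it gives $\partial_\la J(\rho(\tau),\la)\ge\phi$ whenever $\Phi(\sigma(\la))>\phi$. Elsewhere $\partial_\la J\ge0\ge\phi-m$. Let $b(\eta)$ be the measure of $\{\la\in(\la_0-\eta,\la_0):\Phi(\sigma(\la))\le\phi\}$. Integrating, and using that $J$ is Lipschitz, we get
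\begin{equation}\label{e:broad}
J((r_0+\tau)\one,\la_0-\eta)\le J((r_0+\tau)\one,\la_0-\tau)-\phi(\eta-\tau)+m\,b(\eta)+O(\gamma).
\end{equation}
This also holds trivially if $\tau=\eta$.

Combine \eqref{e:narrow} and \eqref{e:broad} and subtract $t(r_0+\tau)$. As $r_0+\tau\le1-(\la_0-\eta)$, we obtain
\[
F(\la_0-\eta)\le F(\la_0)-\phi\eta+m\,b(\eta)+O(\gamma).
\]
Let $\gamma\to0$. Since $\la_0$ is a Lebesgue point, $b(\eta)=o(\eta)$, and so $F'(\la_0)\ge\phi$.
\end{proof}

We can now finish the proof of Theorem \ref{t:main}. The counting hypothesis on $\cP$ gives $h(P|P^r)\le\omega-tr$, that is, $h(P^r)-tr\ge h(P)-\omega$. Since $1/(2M)\le\pp(P|Q)\le1/M$, we have $u=h(P|Q)=h(P)-I(Q:P)$. Proposition \ref{p:info} therefore yields
\[
u-\omega\le-\int_0^1\Phi(\sigma).
\]
Also $h(P,Q)=u'+s$ and $h(P)\le u'$, so $s\le h(Q|P)=S(1)=\int_0^1\sigma$. Hence
\[
(q-1)(u-\omega)+s\le\int_0^1\big(\sigma-(q-1)\Phi(\sigma)\big)\le\max_{0\le j\le k}\big(j-(q-1)\Phi_j(t)\big)=-\Gamma ,
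\]
because $\Phi$ is affine between consecutive integers. This contradicts \eqref{e:fail}.

\section{Geometric reduction to hyperplanes}\label{s:geom}

Write $\sigma\in[0,k]$ as $\sigma=j+\theta$, where $j=\min(\lfloor\sigma\rfloor,k-1)$. For $\alpha\in[0,k]$ put
\[
\psi(\sigma,\alpha)=\begin{cases}1&\text{if }\alpha>k-\sigma,\\ \theta&\text{if }k-j-1<\alpha\le k-\sigma,\\ 0&\text{if }\alpha\le k-j-1.\end{cases}
\]
The next lemma concerns a point on a hyperplane in $\R^{k+1}$; its letters do not refer to the variables of Section \ref{s:proof}. Roughly speaking, $\sigma$ is the dimension of the set of points on a hyperplane, and $\alpha$ is the dimension of the set of hyperplanes through a point.

\begin{lemma}\label{l:hyper}
Let $(\xi,y)$ and $(a,b)$ be bounded variables with values in $\R^k\times\R$ such that $y=b+a\cdot\xi$, and let $Z$ be any variable. Let $\De>0$, and put $X=[(\xi,y)]_\De$ and $L=[(a,b)]_\De$. Suppose that $\sigma,\alpha\in[0,k]$, $\zeta\ge0$, and
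\begin{equation}\label{e:hyp}
h([\xi]_\tau|L,Z)\ge\sigma\tau-\zeta,\qquad h([a]_\tau|X,Z)\ge\alpha\tau-\zeta\qquad(0\le\tau\le\De).
\end{equation}
Then $I(X:L|Z)\ge\psi(\sigma,\alpha)\De-C\zeta$, where $C$ depends only on $\sigma,\alpha,k$.
\end{lemma}

We prove this in Section \ref{s:L2}. The function $\Phi$ enters through an elementary inequality.

\begin{lemma}\label{l:num}
If $\sigma,\alpha_1,\dots,\alpha_m\in[0,k]$, then
\[
\max\Big\{\sum_i\psi(\sigma,\alpha_i),\ t-\sum_i\alpha_i\Big\}\ge\Phi(\sigma).
\]
\end{lemma}

\begin{proof}
Let $d_1,d_2,d_3$ be the numbers of indices falling in the three cases of the definition of $\psi$. Then $\Psi=\sum_i\psi(\sigma,\alpha_i)$ equals $d_1+\theta d_2$. In the three cases, $\alpha_i+\psi(\sigma,\alpha_i)$ is at most $k+1$, $k-j$ and $k-j-1$, respectively. With $x=(t-\Psi-\sum_i\alpha_i)_+$ we thus have
\[
t\le(k+1)d_1+(k-j)d_2+(k-j-1)d_3+x .
\]
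Taking $d=d_1$ in \eqref{e:Phi} gives $\Phi_j(t)\le d_1+x$ and $\Phi_{j+1}(t)\le d_1+d_2+x$. So $\Phi(\sigma)\le\Psi+x$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Write $\bx=\bx(\rho,\la)$, $\bx_0=\bx(\rho^0,\la_0)$ and $\sigma=\sigma(\la)$. Note that each $\alpha_i$ lies in $[0,k]$. Let $\De>0$ be so small that $\la+\De\le\la_0$ and $\rho_i+\la+\De\le\rho_i^0+\la_0$ for all $i$. We rescale the box $\bx$ to unit size by introducing the bounded variables
\[
\ti\xi=\frac{\xi-\xi^\la}{\de^\la},\qquad\ti a_i=\frac{a_i-[a_i]_{\rho_i}}{\de^{\rho_i}},\qquad\ti b_i=\frac{\ell_i(\xi^\la)-[\ell_i(\xi^\la)]_{\rho_i+\la}}{\de^{\rho_i+\la}} .
\]
Put $\ti y_i=\ti b_i+\ti a_i\cdot\ti\xi$ and
\[
X_i=[(\ti\xi,\ti y_i)]_\De,\qquad L_i=[(\ti a_i,\ti b_i)]_\De,\qquad Z_i=(\bx,L_1,\dots,L_{i-1}).
\]
Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\R^m$, and put $\rho^{(i)}=\rho+\De(\mathbf e_1+\dots+\mathbf e_{i-1})$. Directly from the definitions, $Z_i\simeq\bx(\rho^{(i)},\la)$. Moreover,
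\[
\ell_i(\xi^{\la+\De})=[\ell_i(\xi^\la)]_{\rho_i+\la}+[a_i]_{\rho_i}\cdot(\xi^{\la+\De}-\xi^\la)+\de^{\rho_i+\la}\big(\ti y_i+O(\de^\De)\big),
\]
so $(\bx,X_1,\dots,X_m)\simeq\bx(\rho,\la+\De)$. Each $L_i$ is a function of $(\bx,P)$. The chain rule now gives
\begin{equation}\label{e:chain}
\begin{aligned}
J(\rho,\la+\De)-J(\rho,\la)&=I(X_1,\dots,X_m:P|\bx)\\
&\ge I(X_1,\dots,X_m:L_1,\dots,L_m|\bx)\ge\sum_{i=1}^mI(X_i:L_i|Z_i).
\end{aligned}
\end{equation}

We check \eqref{e:hyp} for the $i$th term. Let $0\le\tau\le\De$. As $(L_i,Z_i)$ is a function of $(\xi^\la,P)$,
\[
h([\ti\xi]_\tau|L_i,Z_i)\ge h([\ti\xi]_\tau|\xi^\la,P)=S(\la+\tau)-S(\la)=\sigma\tau+o(\De).
\]
By Lemma \ref{l:box}(a) and the choice of $\De$,
\[
(X_i,Z_i)\preceq\big(\bx(\rho,\la+\De),\bx(\rho^{(i)},\la)\big)\preceq\big(\bx_0,a^{\rho^{(i)}}\big).
\]
Since $D$ is differentiable at $\rho$, it follows that
\[
h([\ti a_i]_\tau|X_i,Z_i)\ge h\big([\ti a_i]_\tau\big|\bx_0,a^{\rho^{(i)}}\big)=D(\rho^{(i)}+\tau\mathbf e_i)-D(\rho^{(i)})=\alpha_i\tau+o(\De).
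\]
Both error terms are uniform in $\tau$ as $\De\to0$. By Lemma \ref{l:hyper}, the $i$th term of \eqref{e:chain} is at least $\psi(\sigma,\alpha_i)\De-o(\De)$. Hence $\partial_\la J(\rho,\la)\ge\sum_i\psi(\sigma,\alpha_i)$, and Lemma \ref{l:num} completes the proof.
\end{proof}

\section{The proof of Lemma \ref{l:hyper}: $L^2$ arguments}\label{s:L2}

There is nothing to prove if $\alpha\le k-j-1$. For the middle case we need a form of the projection theorem. Its proof is Kaufman's energy argument \cite{Ka68}.

\begin{lemma}\label{l:proj}
Let $z$ be a bounded $\R^k$-valued variable and $W$ any variable. Let $0\le\eta\le\De$, $d\in\{0,\dots,k\}$ and $\ep>0$. There are sets $\mathcal U_\de\subset G(k,d)$ of invariant probability at least $2/3$ such that, for every choice of $U=U_\de\in\mathcal U_\de$,
\[
h([z]_\eta,[\pi_Uz]_\De|W)\ge\min_{\eta\le\tau\le\De}\big\{h([z]_\tau|W)+d(\De-\tau)\big\}-3\ep .
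\]
\end{lemma}

\begin{proof}
Let $v$ be the minimum on the right, let $Y_U=([z]_\eta,[\pi_Uz]_\De)$, and let $G_0$ be a typical event on which \eqref{e:uniform} holds. Put
\[
\mathcal E(U)=\sum_{y,w}\frac{\Pr(G_0,\ Y_U=y,\ W=w)^2}{\Pr(W=w)} .
\]
Two points $z,z'$ give the same value of $Y_U$ only if $|z-z'|\lesssim\de^\eta$ and $|\pi_U(z-z')|\lesssim\de^\De$. The proportion of $U$ satisfying the second condition is $\lesssim\min\{1,(\de^\De/|z-z'|)^d\}$; see \cite[Lemma 3.11]{Ma}. Summing over the dyadic values of $|z-z'|$ and using \eqref{e:uniform}, we find that the mean of $\mathcal E$ is $\lesssim\de^{v-2\ep}$. Let $\mathcal U_\de$ be the set where $\mathcal E$ is at most three times its mean.

Given $U_\de\in\mathcal U_\de$, choose a typical event $G\subset G_0$ on which $\pp(Y_U|W)\ge\de^{h(Y_U|W)+\ep}$. For each $w$, the variable $Y_U$ takes at most $\de^{-h(Y_U|W)-\ep}$ values on $G\cap\{W=w\}$. By the Cauchy--Schwarz inequality,
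\[
\Pr(G)^2\le\mathcal E(U)\,\de^{-h(Y_U|W)-\ep}\lesssim\de^{v-h(Y_U|W)-3\ep}.
\]
Since $\Pr(G)$ does not tend to $0$, the last exponent is at most $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hyper} when $k-j-1<\alpha\le k-\sigma$]
We use the argument of C\'ordoba \cite{Co}, applied to affine subspaces in \cite{HKM}: the Cauchy--Schwarz inequality produces pairs of hyperplanes through a common point, and a transversal pair has small intersection. We only compare hyperplanes whose slopes differ, up to a small error, by a vector of a generic $(j+1)$-dimensional subspace.

Put $d=k-j-1$, fix $\ep>0$, and let $\eta=2(\zeta+3\ep)/(\alpha-d)$. We shall prove
\begin{equation}\label{e:cordoba}
I(X:L|Z)\ge\theta\De-\zeta-\eta-5\ep .
\end{equation}
The claim then follows by letting $\ep\to0$. We may assume that $\eta\le\De$, as otherwise \eqref{e:cordoba} is trivial.

Apply Lemma \ref{l:proj} twice: to $\xi$ given $(L,Z)$, with dimension $j+1$ and with $0$ in place of $\eta$; and to $a$ given $(X,Z)$, with dimension $d$. Choose $U\in G(k,j+1)$ so that $U$ is admissible in the first application and $U^\perp$ in the second. Put $\xi_U=[\pi_U\xi]_\De$ and $c=[\pi_{U^\perp}a]_\De$. Since $\sigma\le j+1$ and $\alpha>d$, \eqref{e:hyp} gives
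\[
h(\xi_U|L,Z)\ge\sigma\De-\zeta-3\ep,\qquad h([a]_\eta,c|X,Z)\ge\alpha\eta+d(\De-\eta)-\zeta-3\ep .
\]
As $h(c)\le d\De$, the second inequality implies
\[
\gamma:=h([a]_\eta|c,X,Z)\ge(\alpha-d)\eta-\zeta-3\ep>0 .
\]

Let $X'=(X,\xi_U)$ and $Z'=(Z,c)$. Since $X'\simeq X$ and $c\preceq L$, the chain rule shows that $I_0=I(X':L|Z')$ is at most $I(X:L|Z)$. There is a typical event on which
\begin{equation}\label{e:three}
\begin{gathered}
\pp([a]_\eta|X',Z')\le\de^{\gamma/2},\qquad\pp(\xi_U|L,Z')\le\de^{\sigma\De-\zeta-4\ep},\\
\pp(L|X',Z')\le\de^{-I_0-\ep}\,\pp(L|Z').
\end{gathered}
\end{equation}
Let $T$ be the set of values $(x,l,z)$ that $(X',L,Z')$ takes on this event. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
\Pr\big((X',L,Z')\in T\big)^2\le\sum_{(x,l,z),\,(x,l',z)\in T}\Pr(x,l,z)\Pr(l'|x,z).
\end{equation}

Write $l=(a,b)$ and $l'=(a',b')$. Both occur with the same $z$, so $|\pi_{U^\perp}(a-a')|\lesssim\de^\De$. In the terms with $|\pi_U(a-a')|\le\de^\eta$ we have $|a-a'|\lesssim\de^\eta$. By the first bound in \eqref{e:three}, these terms contribute $\lesssim\de^{\gamma/2}$.

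Now fix $l,l',z$ with $|\pi_U(a-a')|>\de^\eta$. If $x$ occurs with both $l$ and $l'$, then its component $\xi_U$ satisfies
\[
|b-b'+\pi_U(a-a')\cdot\xi_U|\lesssim\de^\De .
\]
Thus $\xi_U$ lies within $O(\de^\De)$ of a bounded slab in $U$ of thickness $O(\de^{\De-\eta})$, and so it has $\lesssim\de^{-j\De-\eta}$ possible values. By the second bound in \eqref{e:three}, the sum of $\Pr(x,l,z)$ over these $x$ is $\lesssim\de^{\theta\De-\zeta-\eta-4\ep}\Pr(l,z)$. By the third, $\Pr(l'|x,z)\le\de^{-I_0-\ep}\Pr(l'|z)$.

Summing over $l,l',z$, we see that the right side of \eqref{e:CS} is
\[
\lesssim\de^{\gamma/2}+\de^{\theta\De-\zeta-\eta-5\ep-I_0}.
\]
The left side does not tend to $0$. Hence $I_0\ge\theta\De-\zeta-\eta-5\ep$, which gives \eqref{e:cordoba}.
\end{proof}

The remaining case needs an $L^2$ estimate with cancellation. Estimates of this type are standard (compare \cite{Fa,GSW}), and we include the proof. For a measure $\mu$ let $\mu^*(r)=\sup_x\mu(B(x,r))$.

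\begin{lemma}\label{l:fourier}
Let $\mu,\nu$ be measures of mass at most $1$ on a fixed bounded subset of $\R^k\times\R$, and let $0<r\le1$. Then
\[
(\mu\times\nu)\big\{((\xi,y),(a,b)):|y-b-a\cdot\xi|\le r\big\}\lesssim r+r\sum_K\big(K^{k+2}\mu^*(1/K)\,\nu^*(1/K)\big)^{1/2},
\]
where $K$ runs over the powers of two in $[2,2/r]$.
\end{lemma}

\begin{proof}
Choose nonnegative Schwartz functions $\varphi$ on $\R$ and $\chi$ on $\R^k$ as follows: $\varphi\ge1$ on $[-1,1]$ and $\hat\varphi$ is supported in $[-1,1]$; $\chi\ge1$ at all relevant $\xi$ and $\hat\chi$ has compact support. A dyadic partition of unity in frequency gives
\[
r^{-1}\varphi(u/r)=\varphi_1(u)+\sum_KK\varphi_K(Ku).
\]
Here $|\varphi_1|\lesssim1$, and the $\hat\varphi_K$ are supported in $\{1/2\le|\la|\le2\}$ and uniformly bounded in $C^2$. Put
\[
g_{a,b}(\xi,y)=\chi(\xi)\varphi_K(K(y-b-a\cdot\xi)),\qquad F_K=\int g_{a,b}\,d\nu(a,b).
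\]
The quantity to be estimated is $\lesssim r+r\sum_KK|\int F_K\,d\mu|$.

By Plancherel's theorem in $y$,
\[
\langle g_{a,b},g_{a',b'}\rangle=K^{-1}\int|\hat\varphi_K(\la)|^2e^{-2\pi iK\la(b-b')}\,\widehat{\chi^2}\big(K\la(a-a')\big)\,d\la .
\]
This vanishes unless $|a-a'|\lesssim1/K$. In that case, two integrations by parts bound it by a constant times $K^{-1}(1+K|b-b'|)^{-2}$. Hence $\|F_K\|_2^2\lesssim K^{-1}\nu^*(1/K)$.

The Fourier transform of $F_K$ is supported in a ball $B(0,CK)$. So $F_K=F_K*\vartheta_K$, where $\vartheta_K=K^{k+1}\vartheta(K\,\cdot)$ for a fixed even Schwartz function $\vartheta$. We have $\|\mu*\vartheta_K\|_1\lesssim1$ and $\|\mu*\vartheta_K\|_\infty\lesssim K^{k+1}\mu^*(1/K)$. Therefore
\[
K\Big|\int F_K\,d\mu\Big|\le K\|F_K\|_2\|\mu*\vartheta_K\|_2\lesssim\big(K^{k+2}\mu^*(1/K)\,\nu^*(1/K)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hyper} when $\sigma+\alpha>k$]
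For $0\le\tau\le\De$ put $X^\tau=[(\xi,y)]_\tau$, $L^\tau=[(a,b)]_\tau$ and
\[
g(\tau)=\tau-I(X^\tau:L^\tau|Z),\qquad H(\tau)=(k+2)\tau-h(X^\tau|Z)-h(L^\tau|Z).
\]
These functions are continuous and vanish at $0$, and $g(\tau)\le\tau$. We must show that $g(\De)\le C\zeta$. Let $g$ attain its maximum at $\rho$; we may assume that $\rho>0$. Let $H$ attain its maximum over $[0,\rho]$ at $\tau_0$. We claim that
\begin{equation}\label{e:gH}
2g(\rho)\le H(\tau_0).
\end{equation}

Take a typical event $G$ on which \eqref{e:uniform} holds for both $(\xi,y)$ and $(a,b)$ given $Z$, and on which
\[
\pp(X^\rho,L^\rho|Z)\le\de^{g(\rho)-\rho-\ep}\,\pp(X^\rho|Z)\,\pp(L^\rho|Z).
\]
For a value $z$ of $Z$, let $\mu_z$ be the conditional distribution of $X^\rho$, restricted to the values taken on $G\cap\{Z=z\}$. Define $\nu_z$ from $L^\rho$ in the same way. For $0\le\tau\le\rho$ we have
\[
\mu_z^*(\de^\tau)\lesssim\de^{h(X^\tau|Z)-\ep},\qquad\nu_z^*(\de^\tau)\lesssim\de^{h(L^\tau|Z)-\ep}.
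\]
Every value of $(X^\rho,L^\rho)$ satisfies $|y-b-a\cdot\xi|\le C\de^\rho$, where we may take $C\ge2$. By Lemma \ref{l:fourier}, and since $H(\tau_0)\ge0$,
\[
\Pr(G|Z=z)\lesssim\de^{g(\rho)-\rho-\ep}\cdot\de^{\rho-H(\tau_0)/2-\ep}\log(1/\de),
\]
uniformly in $z$. As $\Pr(G)$ does not tend to $0$ and $\ep$ is arbitrary, \eqref{e:gH} follows.

On the other hand, \eqref{e:hyp} gives
\[
h(X^\tau|Z)=h(X^\tau|L^\tau,Z)+\tau-g(\tau)\ge(\sigma+1)\tau-g(\tau)-\zeta,
\]
and similarly $h(L^\tau|Z)\ge(\alpha+1)\tau-g(\tau)-\zeta$. Together with \eqref{e:gH} this yields
\[
2g(\rho)\le2g(\tau_0)-(\sigma+\alpha-k)\tau_0+2\zeta .
\]
Since $g(\tau_0)\le g(\rho)$, we get $\tau_0\le2\zeta/(\sigma+\alpha-k)$. Finally,
\[
g(\De)\le g(\rho)\le g(\tau_0)+\zeta\le\tau_0+\zeta\le C\zeta .
\]
This proves Lemma \ref{l:hyper}, and with it Lemma \ref{l:key} and Theorem \ref{t:main}.
\end{proof}

\end{document}
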